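\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hex}{h_{\mathrm{ex}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Xcal}{\mathcal{X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Ginzburg--Landau Vortices on Curves]{Concentration of Ginzburg--Landau Vortices on Curves in General Domains}
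\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work concerns the inverse problem of Sandier and Serfaty for the two-dimensional Ginzburg--Landau equations in a uniform applied field: which solutions of the mean-field stationarity condition are limiting vorticities of actual solutions? We prove that every non-degenerate solution carried by smooth closed curves is such a limit. For a single curve in a generic domain, no non-degeneracy hypothesis is needed. We also show that every smooth simply connected domain admits limiting vorticities on any prescribed number of nested curves, with alternating signs. No symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field penetrates a type-II superconductor through vortices, small defects around which a quantised current circulates. In the Ginzburg--Landau model their size is a small parameter $\eps$. When there are many of them, it is natural to describe them by a density.

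The condition that such a density must satisfy in equilibrium was found by Sandier and Serfaty \cite{SS03}, \cite[Chapter 13]{SS07}. Consider solutions of moderate energy in a domain $\Omega\subset\R^2$, with a number of vortices comparable to the applied field $\hex$. As $\eps\to0$, their vorticities divided by $\hex$ converge along a subsequence to a measure $\mu$, and the associated field $H$ satisfies
\begin{equation}\label{MF}
\begin{gathered}
-\Delta H+H=\mu\ \text{ in }\Omega,\qquad H=1\ \text{ on }\partial\Omega,\qquad \Div T_H=0\ \text{ in }\Omega,\\
T_H:=\nabla H\otimes\nabla H-\tfrac12\big(|\nabla H|^2+H^2\big)\,\mathrm{Id}.
\end{gathered}
\end{equation}
The divergence is understood in a finite-part sense if $H\notin H^1$. The converse question, which solutions of \eqref{MF} arise in this way, is raised in \cite[Chapters 13 and 15]{SS07}. Measures carried by curves are the case of particular interest.

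Global and local minimisation produce vortices that fill two-dimensional regions \cite{SS07,CS12,CJ22}. Measures on curves are allowed by \eqref{MF}, and their structure has been studied by Le \cite{Le09} and Rodiac \cite{Ro19}. However, the second variation at such a measure has infinitely many positive and infinitely many negative directions, so minimisation does not reach it. Aydi \cite{Ay08} obtained solutions concentrating on lines in the disc and in a periodic setting, by imposing symmetry. Concentration on a curve also occurs in the different situation where the limiting potential has a whole curve of minima \cite{ABM11}. To our knowledge, no construction has been available in a general domain.

In this article we give such a construction. We call a measure with smooth, nowhere vanishing density on finitely many disjoint smooth Jordan curves a \textit{vortex sheet}. Section \ref{s:Sheets} sets up these objects, and we then prove the following:

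\begin{itemize}
\item \textit{Recovery of Vortex Sheets (Theorem \ref{tm:Recovery}):} Every non-degenerate vortex sheet satisfying \eqref{MF} is the limiting vorticity of solutions of the Ginzburg--Landau equations, with uniform applied field and natural boundary conditions.
\item \textit{Existence in Every Domain (Theorem \ref{tm:Exist}):} Every smooth, bounded, simply connected domain contains such sheets with any prescribed number of curves. Their signs alternate, so limiting vorticities can change sign in every such domain.
\item \textit{Sufficiency in Generic Domains (Theorem \ref{tm:Generic}):} In a generic domain, every sheet on a single curve that satisfies \eqref{MF} is a limiting vorticity, whatever its mass.
\end{itemize}

The recovery has two steps. We first replace the sheet by equilibria of finitely many point vortices. This uses the discretised Cauchy integral familiar from the vortex method \cite{CL89}. The vortices can slide along each curve at almost no cost, and we treat these modes variationally, as is done for rings of spikes in \cite{dPWY15}. We then pass from point vortices to solutions by a local linking argument. Related results for a fixed number of vortices appear in \cite{dPKM06}. Our argument is closer to the approach to saddle points through $\Gamma$-convergence in \cite{JSt09} and to the localised deformations of \cite{BT13}.

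We stress the limits of these results. The applied field tends to infinity slowly as $\eps\to0$, and we give no rate. We do not treat curves with endpoints or crossings, measures with an absolutely continuous part, or degenerate sheets.

\section{General Assumptions}\label{s:Assumptions}

We work in the following setting.

\begin{enumerate}
\item[\textbf{A1.}] The \textbf{sample} $\Omega\subset\R^2\cong\mathbb{C}$ is a bounded, simply connected domain with $C^\infty$ boundary.
\item[\textbf{A2.}] The \textbf{applied field} $\hex$ is constant in space. It may depend on $\eps$.
\end{enumerate}

We write $\nabla^\perp:=(-\partial_2,\partial_1)$ and $\T:=\R/\mathbb{Z}$, and $(\cdot,\cdot)$ is the real scalar product on $\mathbb{C}$. The outward unit normal of a Jordan curve is $\nu$. The norm $\|\cdot\|_*$ is dual to the Lipschitz norm on functions vanishing on $\partial\Omega$.

Let $G$ and $G_0$ be the Dirichlet Green functions of $-\Delta+1$ and $-\Delta$ on $\Omega$. We use the same letters for the integral operators. The expansion of the Bessel function $K_0$ gives $g_1,g_2\in C^\infty(\Omega\times\Omega)$ with
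\begin{equation}\label{Green}
G(x,y)=-\frac1{2\pi}\log|x-y|+G_1(x,y),\qquad G_1=g_1|x-y|^2\log|x-y|+g_2.
\end{equation}
Set $R(x):=G_1(x,x)$. The \textbf{Meissner field} $h_0$ solves $\Delta h_0=h_0$ with $h_0=1$ on $\partial\Omega$. Thus $0<h_0<1$ in $\Omega$, $\partial_\nu h_0>0$ on $\partial\Omega$, and $G1=1-h_0$. For a measure $\mu$, we put
\[
\ell(\mu):=\int(h_0-1)\dd\mu,\qquad I:=\int_\Omega h_0\dd x.
\]

\section{Vorticities and Vortex Sheets}\label{s:Sheets}

\subsection{Limiting Vorticities}
For $u:\Omega\to\mathbb{C}$ and $A:\Omega\to\R^2$, write $\nabla_Au:=\nabla u-iAu$ and $h:=\curl A$. The \textbf{Ginzburg--Landau energy} is
\[
\Gcal_\eps(u,A;\hex):=\frac12\int_\Omega|\nabla_Au|^2+(h-\hex)^2+\frac{(1-|u|^2)^2}{2\eps^2}\dd x.
\]
Its critical points are the solutions of
\begin{equation}\label{GL}
\left\{\begin{aligned}
-\nabla_A^2u&=\eps^{-2}u(1-|u|^2), & -\nabla^\perp h&=(iu,\nabla_Au) &&\text{in }\Omega,\\
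\nu\cdot\nabla_Au&=0, & h&=\hex &&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The \textbf{vorticity} of $(u,A)$ is
\begin{equation}\label{Vorticity}
\mu(u,A):=\curl(iu,\nabla_Au)+h=2\det\nabla u+\curl\big((1-|u|^2)A\big).
\end{equation}

\begin{definition}\label{df:Attained}
A signed measure $\mu$ is \textbf{attained} if, for all small $\eps$, there are a field $\hex=\hex(\eps)$, a solution $(u_\eps,A_\eps)$ of \eqref{GL} with energy at most $|\log\eps|^2$, distinct points $a_i^\eps\in\Omega$ and signs $d_i^\eps\in\{\pm1\}$ with the following properties. As $\eps\to0$, we have $\hex\to\infty$ and
\[
\Big\|\mu(u_\eps,A_\eps)-2\pi\sum_id_i^\eps\delta_{a_i^\eps}\Big\|_*\to0,\qquad
\frac{2\pi}{\hex}\sum_id_i^\eps\delta_{a_i^\eps}\overset{*}{\rightharpoonup}\mu,\qquad
\frac{2\pi}{\hex}\sum_i\delta_{a_i^\eps}\overset{*}{\rightharpoonup}|\mu|.
\]
\end{definition}

\subsection{Vortex Sheets}
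Let $z=(z_1,\dots,z_m)$ be smooth embeddings $\T\to\Omega$ with disjoint images $\Gamma_1,\dots,\Gamma_m$, and put $\Gamma:=\bigcup_\alpha\Gamma_\alpha$. Given masses $M_1,\dots,M_m\in\R\setminus\{0\}$, the corresponding \textbf{vortex sheet} and its field are
\[
\mu_z:=\sum_\alpha M_\alpha\,(z_\alpha)_\#\mathrm{d}s,\qquad H:=h_0+G\mu_z.
\]
The function $H$ is continuous, and smooth up to $\Gamma$ from either side. We write $H_-$ and $H_+$ for its restrictions to the inner and outer side of a curve. The jump relations for single layer potentials give
\[
\{\nabla H\}:=\tfrac12(\nabla H_++\nabla H_-)=\nabla h_0+\mathrm{p.v.}\!\int\nabla_xG(\cdot,y)\dd\mu_z(y),\qquad \Div T_H=-\{\nabla H\}\mu_z.
\]
Thus $\mu_z$ satisfies \eqref{MF} exactly when $\{\nabla H\}=0$ on $\Gamma$. We then call it \textbf{stationary}. In that case $H$ equals a constant $c_\alpha$ on $\Gamma_\alpha$, and the density of $\mu_z$ is $2\partial_\nu H_-=-2\partial_\nu H_+$.

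On variations $w=(w_\alpha)_\alpha$ of $z$ we use the scalar product $\langle v,w\rangle:=\sum_\alpha|M_\alpha|\int_\T v_\alpha\cdot w_\alpha\dd s$. The gradient of $z\mapsto\frac12\iint G\dd\mu_z\dd\mu_z+\ell(\mu_z)$ is then
\[
F(z):=\big(\sgn(M_\alpha)\{\nabla H\}\circ z_\alpha\big)_\alpha.
\]
By \eqref{Green}, the self-interaction of a curve has the form
\begin{equation}\label{Kernel}
\nabla_xG(z_\alpha(s),z_\alpha(r))=k_1(s)\cot\pi(s-r)+k_2(s,r)\log|\sin\pi(s-r)|+k_3(s,r).
\end{equation}
Here $k_1,k_2,k_3$ are smooth, depend smoothly on $z$, and $k_2(s,s)=0$.

\subsection{Jacobi Fields}
Let $\mu_z$ be stationary. For smooth $w$, define
\[
Lw:=\partial_tF(z+tw)|_{t=0},\qquad\dot\ell(w):=\partial_t\ell(\mu_{z+tw})|_{t=0}.
\]
The operator $L$ is symmetric. Up to a pseudodifferential operator of order zero,
\[
(Lw)_\alpha=\frac{\pi|M_\alpha|}{2}\,\overline{(z_\alpha')^{-2}\Lambda w_\alpha},\qquad
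\Lambda v(s):=\mathrm{p.v.}\!\int_\T\frac{v(s)-v(r)}{\sin^2\pi(s-r)}\dd r.
\]
Since $\Lambda e^{2\pi iks}=2|k|e^{2\pi iks}$, the operator $L$ is elliptic of order one. In particular, $w$ is smooth whenever $Lw$ is.

A \textbf{Jacobi field} is a solution of $Lw=0$. A \textbf{shift} is a field $w_\alpha=\lambda_\alpha z_\alpha'$ with constants $\lambda_\alpha$. Shifts are Jacobi fields with $\dot\ell(w)=0$.

\begin{definition}
A stationary sheet is \textbf{non-degenerate} if every Jacobi field with $\dot\ell(w)=0$ is a shift.
\end{definition}

Jacobi fields that change $\ell$, and hence the total magnetic flux, are permitted. They can be removed by a penalisation. For $\kappa\in\R$, define $L_\kappa$ by
\[
\langle L_\kappa v,w\rangle:=\langle Lv,w\rangle+\kappa\,\dot\ell(v)\dot\ell(w).
\]

\begin{lemma}\label{lm:Kappa}
For a non-degenerate sheet, the kernel of $L_\kappa$ consists of the shifts for all but at most one $\kappa$.
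\end{lemma}

\begin{proof}
An element of the kernel with $\dot\ell(w)=0$ is a Jacobi field, hence a shift. If $L_\kappa w=L_{\kappa'}w'=0$ and $\dot\ell(w)=\dot\ell(w')=1$, then $-\kappa=\langle Lw,w'\rangle=-\kappa'$.
\end{proof}

To verify non-degeneracy we shall use the following description in terms of the field.

\begin{lemma}\label{lm:Euler}
Let $w$ be a Jacobi field, and let $\eta:=w\cdot\nu$ on $\Gamma$. Set $H^t:=h_0+G\mu_{z+tw}$ and $\dot H:=\partial_tH^t|_{t=0}$ on $\Omega\setminus\Gamma$. Then $\Delta\dot H=\dot H$ in $\Omega\setminus\Gamma$ and $\dot H=0$ on $\partial\Omega$. Furthermore, there are constants $\dot c_\alpha$ such that
\begin{gather}
\dot H_\pm+\eta\,\partial_\nu H_\pm=\dot c_\alpha,\qquad\partial_\nu\dot H_++\partial_\nu\dot H_-=-2c_\alpha\eta\qquad\text{on }\Gamma_\alpha,\label{Trans}\\
\int_{\Gamma_\alpha}\partial_\nu\dot H_\pm=-c_\alpha\int_{\Gamma_\alpha}\eta,\qquad\int_{\partial\Omega}\partial_\nu\dot H=-\dot\ell(w).\label{Flux}
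\end{gather}
If $\dot H=0$, then $w$ is a shift.
\end{lemma}

\begin{proof}
We have $\{\nabla H^t\}=O(t^2)$ on the displaced curves. Hence $H^t\circ(z_\alpha+tw_\alpha)$ is constant in $s$ up to $O(t^2)$, which gives the first identity in \eqref{Trans}. Differentiating in $t$ also gives
\[
\nabla\dot H_++\nabla\dot H_-+(D^2H_++D^2H_-)w=0.
\]
The symmetric matrix $D^2H_++D^2H_-$ annihilates the tangent of $\Gamma_\alpha$ and has trace $2c_\alpha$. So it equals $2c_\alpha\,\nu\otimes\nu$, and the second identity follows.

The flux of $\nabla H_\pm^t$ through the displaced curve is $\mp M_\alpha/2+O(t^2)$. Its derivative at $t=0$ is $\int_{\Gamma_\alpha}(\partial_\nu\dot H_\pm+\eta\Delta H_\pm)$. Moreover, $\int_{\partial\Omega}\partial_\nu H^t=I-\ell(\mu_{z+tw})-\sum_\alpha M_\alpha$. This proves \eqref{Flux}.

If $\dot H=0$, then $\eta=0$ by \eqref{Trans}, because $\partial_\nu H_+\neq\partial_\nu H_-$. Thus $w_\alpha=\lambda_\alpha(s)z_\alpha'$. The function $\dot H$ is then the single layer potential of $-\sum_\alpha M_\alpha(z_\alpha)_\#(\lambda_\alpha'\dd s)$, so $\lambda_\alpha'=0$.
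\end{proof}

\section{Statements of Results}

We begin with the converse to the stationarity condition.

\begin{theorem}\label{tm:Recovery}
Every non-degenerate stationary vortex sheet is attained.
\end{theorem}

The next result shows that this applies in every domain.

\begin{theorem}\label{tm:Exist}
Let $\Omega$ satisfy \textbf{\textup{A1}} and let $m\geq1$. Then $\Omega$ contains a non-degenerate stationary sheet on $m$ nested Jordan curves, whose signs alternate, starting with a positive innermost curve. In particular, this sheet is attained.
\end{theorem}

Let $\mathcal{D}$ be the Baire space of smooth embeddings of the closed unit disc into $\R^2$, with the $C^\infty$ topology. We associate with each embedding the interior of its image.

\begin{theorem}\label{tm:Generic}
For a residual set of domains in $\mathcal{D}$, every stationary sheet with $m=1$ is non-degenerate. In such a domain, every solution $\mu$ of \eqref{MF} with smooth, nowhere vanishing density on a smooth Jordan curve is therefore attained.
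\end{theorem}

\section{Existence of Discrete Equilibria}\label{s:Discrete}

In this section and the next we fix a non-degenerate stationary sheet $\mu=\mu_z$ and set $\ell_*:=\ell(\mu)$. By Lemma \ref{lm:Kappa}, we may fix $\kappa\in(0,1/I)$ such that the kernel of $L_\kappa$ consists of the shifts. Constants in this section do not depend on $N$ or $\theta$.

\subsection{The Discrete Energy}
For a large integer $N$, put $N_\alpha:=\lfloor|M_\alpha|N\rfloor$ and $n:=\sum_\alpha N_\alpha$. Let $\Ccal$ be the $2n$-dimensional manifold of \textbf{configurations}, that is, of measures $\ba=\sum_{i=1}^nd_i\delta_{a_i}$ with distinct $a_i\in\Omega$ and $d_i\in\{\pm1\}$. On $\Ccal$ we define
\[
W_N(\ba):=\frac1{2N^2}\Big(\sum_{i\neq j}d_id_jG(a_i,a_j)+\sum_iR(a_i)\Big)+\ell(\ba/N)+\frac\kappa2\big(\ell(\ba/N)-\ell_*\big)^2.
\]
We use the points as local coordinates, with scalar product $\langle v,w\rangle_N:=N^{-1}\sum_iv_i\cdot w_i$ and norm $\|\cdot\|$. The gradient is
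\begin{equation}\label{Grad}
(\nabla W_N)_i=\frac{d_i}N\sum_{j\neq i}d_j\nabla_xG(a_i,a_j)+\frac{\nabla R(a_i)}{2N}+d_i\big(1+\kappa(\ell(\ba/N)-\ell_*)\big)\nabla h_0(a_i).
\end{equation}

We label the points by $i=(\alpha,p)$ with $p\in\mathbb{Z}/N_\alpha\mathbb{Z}$, and take $d_i:=\sgn M_\alpha$. For $\theta\in\T^m$, set $s_i:=\theta_\alpha+p/N_\alpha$. A function $v=(v_\alpha)_\alpha$ has the sample $v^\theta_i:=v_\alpha(s_i)$. Our approximate equilibria are the samples $z^\theta$. We write $L_N$ for the Hessian of $W_N$ at $z^\theta$.

\begin{lemma}\label{lm:Consistent}
We have $\|\nabla W_N(z^\theta)\|\leq C/N$. For smooth $v$, we have $\|L_Nv^\theta-(L_\kappa v)^\theta\|\leq C(v)/N$.
\end{lemma}

\begin{proof}
Note that $N_\alpha/N=|M_\alpha|+O(1/N)$, and that $\ell(\ba/N)=\ell_*+O(1/N)$ at $z^\theta$. Insert \eqref{Kernel} into \eqref{Grad}. The cotangent is odd, so it contributes neither to the sum nor to the principal value. All other terms have uniformly bounded variation in $r$. Their Riemann sums, with one point omitted, are therefore within $O(1/N)$ of their integrals. As $F(z)=0$, the first estimate follows.

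The derivative of \eqref{Kernel} along $z+tv$ has the same form as \eqref{Kernel}. The same argument thus gives the second estimate.
\end{proof}

\subsection{The Linearised Problem}
Let $(Dw)_{(\alpha,p)}:=N_\alpha(w_{(\alpha,p+1)}-w_{(\alpha,p)})$ and $\|w\|_1:=\|w\|+\|Dw\|$. Then
\begin{equation}\label{Inverse}
\max_i|w_i|\leq C\|w\|_1,\qquad\max_i|(Dw)_i|\leq N^{1/2}\|w\|_1.
\end{equation}
Let $t_\alpha(\theta):=\partial z^\theta/\partial\theta_\alpha$, which is the sample of a shift. Let $E_\theta$ be the orthogonal complement of $t_1(\theta),\dots,t_m(\theta)$, and let $Q$ be the orthogonal projection onto $E_\theta$.

\begin{lemma}\label{lm:Stable}
For large $N$, we have $\|w\|_1\leq C\|QL_Nw\|$ for all $w\in E_\theta$.
\end{lemma}

\begin{proof}
For $i$ on the curve $\alpha$, the logarithmic interaction within that curve contributes to $(L_Nw)_i$ the complex conjugate of
\begin{equation}\label{Singular}
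\frac1{2\pi N}\sum_{j\neq i}\frac{w_i-w_j}{(a_i-a_j)^2}.
\end{equation}
The rest of $L_N$ has bounded diagonal entries. Its other entries are $O(N^{-1}(1+|\log|a_i-a_j||))$. So it is bounded for $\|\cdot\|$, by Schur's test.

At $z^\theta$ we have
\[
\frac1{(a_i-a_j)^2}=\frac{\pi^2}{z_\alpha'(s_i)^2\sin^2\pi(s_i-s_j)}+O\Big(\frac1{|s_i-s_j|}\Big).
\]
By Minkowski's inequality, the contribution of the error term to \eqref{Singular} has norm at most
\[
C\sum_{1\leq p\leq N_\alpha/2}\frac1p\min\Big\{\|w\|,\frac pN\|Dw\|\Big\}\leq C\|w\|^{1/2}\|Dw\|^{1/2}.
\]
The main term is diagonal in the discrete Fourier basis, up to the factor $z_\alpha'(s_i)^{-2}$. For $|k|\leq N_\alpha/2$,
\[
\frac1{N_\alpha}\sum_{p=1}^{N_\alpha-1}\frac{1-\cos(2\pi kp/N_\alpha)}{\sin^2(\pi p/N_\alpha)}=2|k|\Big(1-\frac{|k|}{N_\alpha}\Big)\geq|k|,
\]
whereas the symbol of $D$ has modulus at most $2\pi|k|$. Young's inequality now yields
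\begin{equation}\label{Elliptic}
\|w\|_1\leq C(\|L_Nw\|+\|w\|).
\end{equation}

Suppose that the lemma fails. Then there are $N\to\infty$, $\theta=\theta^N$ and $w^N\in E_\theta$ with $\|w^N\|_1=1$ and $\|QL_Nw^N\|\to0$. By Lemma \ref{lm:Consistent}, $\langle L_Nw^N,t_\alpha\rangle_N=\langle w^N,L_Nt_\alpha\rangle_N\to0$. Hence $\|L_Nw^N\|\to0$.

The piecewise affine interpolants of $w^N$ are bounded in $H^1$. A subsequence converges uniformly to some $w$, which is orthogonal to the shifts and non-zero by \eqref{Elliptic}. For smooth $v$, Lemma \ref{lm:Consistent} gives
\[
\langle w,L_\kappa v\rangle=\lim\langle L_Nw^N,v^\theta\rangle_N=0.
\]
So $w$ lies in the kernel of $L_\kappa$, contradicting the choice of $\kappa$.
\end{proof}

\subsection{Reduction to the Sliding Modes}

\begin{proposition}\label{pp:Reduction}
For large $N$ there are a closed manifold $\Theta$, a Euclidean vector bundle $E\to\Theta$, and a diffeomorphism $\Psi$ from a neighbourhood of the zero section onto an open subset of $\Ccal$, with the following properties:
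\begin{enumerate}
\item[(i)] For each $\theta\in\Theta$, the origin is a non-degenerate critical point of $y\mapsto W_N(\Psi(\theta,y))$ on $E_\theta$.
\item[(ii)] For $\ba\in\Sigma_N:=\{\Psi(\theta,0):\theta\in\Theta\}$, we have $\ba/N\overset{*}{\rightharpoonup}\mu$ and $|\ba|/N\overset{*}{\rightharpoonup}|\mu|$ as $N\to\infty$, uniformly in $\ba$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\|w\|_1\leq N^{-3/4}$. By \eqref{Inverse}, $|w_i-w_j|\leq N^{-1/4}|s_i-s_j|$ on each curve. On passing from $z^\theta$ to $z^\theta+w$, the coefficient $(a_i-a_j)^{-2}$ in \eqref{Singular} therefore changes by $O(N^{-1/4}|s_i-s_j|^{-2})$. The second derivatives of $G_1$ change by $O(N^{-1/4}|s_i-s_j|^{-1})$. All other terms are smooth. Summing as in the previous proof, we find
\[
\|(D^2W_N(z^\theta+w)-L_N)v\|\leq CN^{-1/4}\log N\,\|v\|_1.
\]
Together with Lemmas \ref{lm:Consistent} and \ref{lm:Stable}, this shows that
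\[
w\mapsto w-(QL_N|_{E_\theta})^{-1}Q\nabla W_N(z^\theta+w)
\]
is a contraction of $\{w\in E_\theta:\|w\|_1\leq N^{-3/4}\}$ into itself. Its fixed point $w(\theta)$ satisfies $\|w(\theta)\|_1\leq C/N$ and is a non-degenerate critical point of $W_N(z^\theta+\cdot)$ on $E_\theta$. By uniqueness and the implicit function theorem, it is smooth in $\theta$.

Adding $1/N_\alpha$ to $\theta_\alpha$ only relabels the points. So the spaces $E_\theta$ form a bundle over $\Theta:=\prod_\alpha\R/N_\alpha^{-1}\mathbb{Z}$, and $\Psi(\theta,y):=z^\theta+w(\theta)+y$ is well defined with values in $\Ccal$. Properties (i) and (ii) hold.

It remains to show that $\Psi$ is a diffeomorphism near the zero section. Differentiating $\langle w(\theta),t_\beta(\theta)\rangle_N=0$ gives
\[
\langle\partial_{\theta_\alpha}\Psi(\theta,0),t_\beta\rangle_N=\delta_{\alpha\beta}\big(\|t_\alpha\|^2+O(1/N)\big).
\]
Hence $\Psi$ is a local diffeomorphism along the zero section, and it suffices to prove injectivity there.

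Suppose that $\Psi(\theta,0)=\Psi(\theta',0)$. By \eqref{Inverse}, the points project onto each curve in their cyclic order. After relabelling, we thus have $z^\theta-z^{\theta'}=w(\theta')-w(\theta)$, so that $|\theta-\theta'|\leq C/N$. Pairing with $t_\alpha(\theta)$ gives
\[
(\theta_\alpha-\theta_\alpha')\big(\|t_\alpha\|^2+O(1/N)\big)=\langle w(\theta'),t_\alpha(\theta)-t_\alpha(\theta')\rangle_N=O(|\theta_\alpha-\theta_\alpha'|/N).
\]
Therefore $\theta=\theta'$.
\end{proof}

\section{Recovery of Ginzburg--Landau Solutions}\label{s:Recovery}

We now fix a large $N$, and allow constants to depend on it. Set
\[
W:=(2\pi N)^2W_N,\qquad\hat\kappa:=\frac{\kappa}{1-\kappa I},\qquad\Phi:=2\pi N(I-\ell_*).
\]
Let $\Xcal$ be the Hilbert space of pairs $x=(u,A)$ with $u\in H^1(\Omega;\mathbb{C})$ and $A=\nabla^\perp\zeta$, $\zeta\in H^2\cap H^1_0(\Omega)$. Define
\[
\Jcal_\eps(u,A):=\Gcal_\eps(u,A;2\pi N)+\frac{\hat\kappa}2\Big(\int_\Omega h-\Phi\Big)^2-\pi n|\log\eps|-C_0,
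\]
where $C_0$ is fixed in the proof of Lemma \ref{lm:Gamma}. By gauge invariance, a critical point of $\Jcal_\eps$ on $\Xcal$ is critical for all variations. It therefore solves \eqref{GL} with the constant applied field
\begin{equation}\label{Effective}
\hex=2\pi N-\hat\kappa\Big(\int_\Omega h-\Phi\Big).
\end{equation}

Let $\Acal$ be the set of measures $\sum_id_i\delta_{a_i}$ on $\Omega$ with $d_i\in\mathbb{Z}$ and $\sum_i|d_i|\leq n$. It is compact and metrisable for convergence in distributions, and $\Ccal$ is open in it. We use the energy $E_\eps$ defined in Appendix \ref{s:NoField}.

\subsection{Convergence of the Energy}

\begin{lemma}\label{lm:Gamma}
\textup{(i)} Let $\eps\to0$ and $\Jcal_\eps(u_\eps,A_\eps)\leq C$. Along a subsequence, $\|\mu(u_\eps,A_\eps)-2\pi\ba\|_*\to0$ for some $\ba\in\Acal$. If $\ba\in\Ccal$, then $\liminf\Jcal_\eps(u_\eps,A_\eps)\geq W(\ba)$, the sequence $A_\eps$ is bounded in $H^1$, and $E_\eps(u_\eps;U)$ is bounded for $U\Subset\Omega\setminus\supp\ba$.

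\textup{(ii)} For each embedded closed ball $B\subset\Ccal$, there are continuous maps $\iota_\eps:B\to\Xcal$ such that $\Jcal_\eps(\iota_\eps\ba)\to W(\ba)$ and $\|\mu(\iota_\eps\ba)-2\pi\ba\|_*\to0$, uniformly on $B$.
\end{lemma}

\begin{proof}
In (i), we have $\|\zeta_\eps\|_{H^2}^2+E_\eps(u_\eps;\Omega)\leq C|\log\eps|$. Expanding $|\nabla_Au|^2$ and integrating by parts gives
\[
\Gcal_\eps(u_\eps,A_\eps;2\pi N)=E_\eps(u_\eps;\Omega)+2\int\zeta_\eps\det\nabla u_\eps+\frac12\int\big(|\nabla\zeta_\eps|^2+(\Delta\zeta_\eps-2\pi N)^2\big)+o(1).
\]
By Proposition \ref{pp:Known}(i), along a subsequence the second term is bounded in modulus by $C\|\zeta_\eps\|_{H^2}$. Hence
\[
E_\eps(u_\eps;\Omega)+C^{-1}\|\zeta_\eps\|^2_{H^2}\leq\pi n|\log\eps|+C.
\]
With \eqref{Vorticity} and Proposition \ref{pp:Known}(i), this gives the limit $\ba\in\Acal$.

Suppose that $\ba\in\Ccal$. Applying Proposition \ref{pp:Known}(ii) in small discs around the $a_i$ gives the two boundedness statements. Applying it in $\Omega$ gives
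\[
\liminf\Jcal_\eps(u_\eps,A_\eps)\geq n\gamma_0+W_0(\ba)+\min_\zeta K_{\ba}(\zeta)-C_0,
\]
where
\[
K_{\ba}(\zeta):=2\pi\int\zeta\dd\ba+\frac12\int\big(|\nabla\zeta|^2+(\Delta\zeta-2\pi N)^2\big)+\frac{\hat\kappa}2\Big(\int\Delta\zeta-\Phi\Big)^2.
\]
Without the last term, the minimiser is $\zeta_{\ba}=2\pi N(h_0-1)+2\pi(G-G_0)\ba$. Up to a constant, the minimum is
\[
(2\pi N)^2\ell(\ba/N)+2\pi^2\iint(G-G_0)\dd\ba\dd\ba.
\]
Put $e:=\int\Delta\zeta_{\ba}-\Phi=-2\pi N(\ell(\ba/N)-\ell_*)$. For the quadratic form $\int|\nabla\zeta|^2+|\Delta\zeta|^2$, the functional $\int\Delta\zeta$ is represented by $h_0-1$, whose squared norm is $I$. The last term of $K_{\ba}$ therefore raises the minimum by
\[
\min_{t\in\R}\Big(\frac I2t^2+\frac{\hat\kappa}2(e+tI)^2\Big)=\frac\kappa2e^2.
\]
For a suitable $C_0$, the lower bound thus equals $W(\ba)$.

For (ii), pair the maps of Proposition \ref{pp:Known}(iii) with the minimiser of $K_{\ba}$.
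\end{proof}

\subsection{Convergence of Critical Points}
The next lemma is the vanishing gradient property of \cite{BBH94,SS07}, in the presence of an external force.

\begin{lemma}\label{lm:Gradient}
Let $\eps\to0$, and let $\xi_\eps\to\xi$ in a finite-dimensional subspace of $C_c^\infty(\Omega)$. Let $x_\eps$ be a critical point of $\Jcal_\eps(x)-\int\xi_\eps\,\mu(x)$, with $\Jcal_\eps(x_\eps)\leq C$ and $\|\mu(x_\eps)-2\pi\ba\|_*\to0$ for some $\ba\in\Ccal$. Then $\ba$ is a critical point of $W(\ba)-2\pi\int\xi\dd\ba$. Moreover, the quantity \eqref{Effective} converges to
\[
\hex^*:=2\pi N\big(1+\kappa(\ell(\ba/N)-\ell_*)\big).
\]
\end{lemma}

\begin{proof}
We drop the subscript $\eps$ from the fields. Set $b:=\nabla^\perp\xi_\eps$ and $\tilde A:=A-b$. The fields are smooth and satisfy
\begin{equation}\label{Forced}
-\nabla_{\tilde A}^2u=\eps^{-2}u(1-|u|^2)+|b|^2u,\qquad-\nabla^\perp h=(iu,\nabla_Au)-(1-|u|^2)b,
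\end{equation}
with the boundary conditions in \eqref{GL} and $\hex$ given by \eqref{Effective}.

Taking the curl gives $-\Delta h+h=\mu(u,A)-\curl((1-|u|^2)b)$. Along a subsequence, $\hex\to\hex^*$ for some number $\hex^*$, and then
\[
h\rightharpoonup h_*:=\hex^*h_0+2\pi G\ba\qquad\text{in }L^2.
\]
Passing to the limit in \eqref{Effective} gives the stated value of $\hex^*$.

\smallskip
\textit{Convergence away from the vortices.} By the maximum principle, $|u|^2\leq1+C\eps^2$. So \eqref{Forced} gives $\|A\|_\infty\leq C\|h\|_{H^1}\leq C|\log\eps|^{1/2}$. Elliptic estimates at scale $\eps$ then give $|\nabla u|\leq C/\eps$ locally in $\Omega$.

Fix $U\Subset\Omega\setminus\supp\ba$. By Lemma \ref{lm:Gamma}, $E_\eps(u;U)\leq C$. Hence $-\Delta u=\eps^{-2}u(1-|u|^2)+f$ with $\|f\|_{L^2(U)}\leq C|\log\eps|$. Around any point of a compact subset of $U$, choose $r\in(\eps^{1/2},\eps^{1/4})$ such that $r$ times the energy on $\partial B_r$ is at most $C/|\log\eps|$. Pohozaev's identity gives
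\[
\eps^{-2}\int_{B_r}(1-|u|^2)^2\leq\frac C{|\log\eps|}+Cr\|f\|_{L^2(U)}\|\nabla u\|_{L^2(U)}\to0.
\]
With the gradient bound, this shows that $|u|\to1$ locally uniformly in $U$.

Locally, write $u=\rho e^{i\varphi}$. Then
\[
-\Delta\rho=\eps^{-2}\rho(1-\rho^2)+\rho\big(|b|^2-|\nabla\varphi-\tilde A|^2\big),\qquad\Div\big(\rho^2(\nabla\varphi-\tilde A)\big)=0.
\]
Let $\chi$ be a cut-off function. Testing the first equation with $\chi^2(1-\rho)$ shows that $\nabla\rho$ and $\eps^{-1}(1-\rho^2)$ tend to zero in $L^2_{\rm loc}$. Along a subsequence, $\tilde A$ converges in $L^2$ and $\varphi\rightharpoonup\varphi_*$ in $H^1$. Testing the second equation with $\chi^2(\varphi-\varphi_*)$ shows that $\nabla\varphi$ converges strongly in $L^2_{\rm loc}$. By \eqref{Forced}, we conclude that $h\to h_*$ and $(iu,\nabla_Au)\to-\nabla^\perp h_*$ in $L^2_{\rm loc}(U)$.

\smallskip
\textit{Inner variations.} Let $X\in C_c^\infty(\Omega;\R^2)$ be constant near each $a_i$. Pulling back $u$ and the one-form $A$ by the flow of $X$ leaves $\int h$ unchanged. Criticality thus gives
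\[
\int T_\eps:DX+\int X\cdot\nabla\xi_\eps\,\mu(u,A)=0,
\]
where
\[
(T_\eps)_{kl}:=\big((\nabla_Au)_k,(\nabla_Au)_l\big)-\frac12\Big(|\nabla_Au|^2+\frac{(1-|u|^2)^2}{2\eps^2}-h^2\Big)\delta_{kl}.
\]
By the previous step, $T_\eps\to-T_{h_*}$ in $L^1(\supp DX)$. Therefore
\[
\int T_{h_*}:DX=2\pi\sum_id_iX(a_i)\cdot\nabla\xi(a_i).
\]
Near $a_i$, write $h_*=-d_i\log|x-a_i|+r_i$ with $r_i\in C^1$. Away from the $a_i$ we have $\Div T_{h_*}=0$. Integrating by parts outside small discs and shrinking them, we see that the left-hand side equals $2\pi\sum_id_iX(a_i)\cdot\nabla r_i(a_i)$. Finally, \eqref{Grad} shows that $2\pi d_i\nabla r_i(a_i)=\partial W/\partial a_i$.
\end{proof}

\subsection{A Local Linking Argument}

\begin{proposition}\label{pp:Linking}
For all small $\eps$ there is a critical point $x_\eps$ of $\Jcal_\eps$ such that $\Jcal_\eps(x_\eps)\leq C$ and $\min_{\ba\in\Sigma_N}\|\mu(x_\eps)-2\pi\ba\|_*\to0$.
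\end{proposition}

\begin{proof}
\textit{The finite-dimensional picture.} Write $\Sigma:=\Sigma_N$ and $U_r:=\{\Psi(\theta,y):|y|<r\}$. Let $\ba_0=\Psi(\theta_0,0)$ minimise $W$ on $\Sigma$, and put $c_0:=W(\ba_0)$. Split $E=E^+\oplus E^-$ according to the sign of the fibrewise Hessian. Define
\[
S:=\{\Psi(\theta,y):\theta\in\Theta,\ y\in E_\theta^+,\ |y|\leq r\},\qquad B:=\{\Psi(\theta_0,y):y\in E^-_{\theta_0},\ |y|\leq r\}.
\]
By Proposition \ref{pp:Reduction}(i), we can fix $r>0$ so small that $W$ has no critical point in $\overline U_{2r}\setminus\Sigma$, and
\[
W\geq c_0\ \text{ on }S,\qquad W<c_0\ \text{ on }B\setminus\{\ba_0\}.
\]
The manifolds $S$ and $B$ have complementary dimensions. They meet only at $\ba_0$, and do so transversally.

Choose $\xi_1,\dots,\xi_K\in C_c^\infty(\Omega)$ such that $\Pi(\ba):=(\int\xi_k\dd\ba)_k$ is an immersion on $\overline U_{2r}$ and separates each point of $\overline U_{2r}$ from every other point of $\Acal$. This is possible by compactness. Indeed, finitely many functions give an immersion and hence separate nearby pairs, and finitely many more separate the remaining pairs. Let $\mathfrak p$ be a smooth map from a neighbourhood of $\Pi(U_{2r})$ in $\R^K$ to $U_{2r}$, with $\mathfrak p\circ\Pi=\mathrm{id}$.

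Fix $\delta>0$ so small that the closed $3\delta$-neighbourhood of $\Pi(\Sigma)$ lies in the domain of $\mathfrak p$, and that both its image under $\mathfrak p$ and its preimage in $\Acal$ under $\Pi$ lie in $U_{r/2}$. For $x\in\Xcal$, set
\[
P(x):=\Pi(\mu(x)/2\pi),\qquad d(x):=\dist(P(x),\Pi(\Sigma)),
\]
and define the closed sets
\[
Y:=\{\Jcal_\eps\leq c_0+1,\ d\leq2\delta\},\qquad Y':=Y\cap\{d\geq\delta\}.
\]

By compactness, there is $c>0$ such that $W-\lambda\cdot\Pi$ has no critical point with $\delta\leq\dist(\Pi(\ba),\Pi(\Sigma))\leq2\delta$ whenever $|\lambda|\leq c$. Lemmas \ref{lm:Gamma} and \ref{lm:Gradient} then imply, for small $\eps$,
\begin{equation}\label{Shell}
\Jcal_\eps'(x)-\lambda\cdot P'(x)\neq0\qquad\text{for }x\in Y',\ |\lambda|\leq c.
\end{equation}
It suffices to find a critical point of $\Jcal_\eps$ in $Y$. Indeed, by the same two lemmas, the limit configurations of such points are critical points of $W$ in $U_{r/2}$, and so lie in $\Sigma$.

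\smallskip
\textit{A deformation.} Suppose that $Y$ contains no critical point, for some small $\eps$. The set $Y$ is bounded in $\Xcal$. For the norm $(\|u\|_{H^1}^2+\|h\|_{L^2}^2)^{1/2}$, the gradient of $\Jcal_\eps-\lambda\cdot P$ is the identity plus a compact map. So there is $\sigma=\sigma(\eps)>0$ such that $\|\Jcal_\eps'\|>\sigma$ on $Y$, and the expression in \eqref{Shell} has norm greater than $\sigma$.

Let $x\in Y'$. The set $\{\Jcal_\eps'(x)-\lambda\cdot P'(x):|\lambda|\leq c\}$ is compact and convex. Separating it from the ball of radius $\sigma$ gives a unit vector $v$ with
\[
\Jcal_\eps'(x)v+c|P'(x)v|<-\sigma.
\]
This condition is open in $x$ and convex in $v$. A partition of unity therefore gives a bounded, locally Lipschitz vector field $v$ on $\Xcal$, vanishing where $d\geq3\delta$, such that
\begin{equation}\label{Field}
\Jcal_\eps'v\leq0\ \text{ on }\Xcal,\qquad\Jcal_\eps'v\leq-\sigma\ \text{ on }Y,\qquad\Jcal_\eps'v\leq-c|P'v|\ \text{ on }Y'.
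\end{equation}
Let $\phi_t$ be its flow. With $\iota_\eps$ from Lemma \ref{lm:Gamma}(ii), put
\[
g_t:=\mathfrak p\circ P\circ\phi_t\circ\iota_\eps:B\to U_{2r}.
\]
The map $g_0$ is uniformly close to the inclusion. Points that move remain in $\{d<3\delta\}$, so their images stay in $U_{r/2}$. In particular, $g_t$ is well defined, does not move $\partial B$, and avoids $\partial S$. Its intersection number with $S$ modulo $2$ is therefore one. For every $t\geq0$, there is thus $\ba_t\in B$ with $g_t(\ba_t)\in S$.

\smallskip
\textit{Conclusion.} In what follows, $o(1)$ refers to $\eps\to0$ and is uniform in $t$. We have $d(\phi_t\iota_\eps\ba_t)\leq3\delta$, since either this point has moved or $\ba_t$ is close to $\ba_0$. Any limit configuration of such points lies in $S$. Lemma \ref{lm:Gamma} therefore gives
\[
c_0-o(1)\leq\Jcal_\eps(\phi_t\iota_\eps\ba_t)\leq\Jcal_\eps(\iota_\eps\ba_t)=W(\ba_t)+o(1)\leq c_0+o(1).
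\]
It follows that $\ba_t\to\ba_0$, so the orbit starts in $\{d<\delta\}$. It also follows that the orbit loses only $o(1)$ energy up to time $t$.

By \eqref{Field}, reaching $\{d=2\delta\}$ would cost at least $c\delta$. For small $\eps$, the orbit thus remains in $Y$ and loses at least $\sigma t$. This is impossible for large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:Recovery}}
By Proposition \ref{pp:Linking} and Lemma \ref{lm:Gradient} with $\xi=0$, for each large $N$ there is $\eps_N>0$ with the following property. For $\eps\leq\eps_N$, there are a solution $x_\eps$ of \eqref{GL} with energy at most $|\log\eps|^2$ and a configuration $\ba\in\Sigma_N$ such that
\[
\|\mu(x_\eps)-2\pi\ba\|_*\leq\frac1N,\qquad\Big|\frac{\hex}{2\pi N}-1-\kappa\big(\ell(\ba/N)-\ell_*\big)\Big|\leq\frac1N.
\]
We may assume that $\eps_N$ decreases strictly to zero. For $\eps\in(\eps_{N+1},\eps_N]$, we use the solution belonging to $N$. By Proposition \ref{pp:Reduction}(ii), $\hex/(2\pi N)\to1$, and all requirements of Definition \ref{df:Attained} are met. \qed

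\section{Existence and Genericity of Non-Degenerate Sheets}

Reflecting the values of $H$ across a stationary sheet removes its kink. Devices of this kind are used in the regularity theory of \cite{Le09,Ro19}. Here we use the reflection in reverse, to construct sheets.

\subsection{Proof of Theorem \ref{tm:Exist}}

\textit{Construction.} For small $\tau>0$, put $b_\alpha:=1-(m+1-\alpha)\tau$ for $\alpha=1,\dots,m$. Let $Z$ be the continuous function with slopes $\pm1$ that equals the identity on $(-\infty,b_1]$ and changes slope exactly at $b_1,\dots,b_m$. Set $f(v):=v-Z(v)Z'(v)$. This function vanishes for $v<b_1$, and $|f|\leq2$ on $[b_1,1]$.

Consider the closed convex set of $V\in C^1(\overline\Omega)$ with $V=1$ on $\partial\Omega$ and $\|V-h_0\|_{C^1}\leq\tau^{1/8}$. Such functions satisfy $1-V\geq C^{-1}\dist(\cdot,\partial\Omega)$. Hence $\{V\geq b_1\}$ lies in a collar of width $C\tau$. In this collar, the derivative of $V$ along the outward normals is at least $C^{-1}$.

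It follows that $V\mapsto f(V)\in L^4$ is continuous, with $\|f(V)\|_{L^4}\leq C\tau^{1/4}$. Since $W^{2,4}$ embeds compactly into $C^1$, Schauder's theorem gives a fixed point of $V\mapsto h_0+Gf(V)$. It satisfies
\[
\Delta V=Z(V)Z'(V).
\]
By Lemma \ref{lm:Hodograph}, the nested Jordan curves $\Gamma_\alpha:=\{V=b_\alpha\}$ are smooth, and $\nabla V$ is smooth along them.

Let $H:=Z(V)$ and $\sigma_\alpha:=(-1)^{\alpha-1}$. Then $\Delta H=H$ off the curves, and $\nabla H_-=-\nabla H_+=\sigma_\alpha\nabla V$ on $\Gamma_\alpha$. So $H/Z(1)$ is the field of a stationary sheet, whose density on $\Gamma_\alpha$ is $2\sigma_\alpha|\nabla V|/Z(1)$.

\smallskip
\textit{Non-degeneracy.} Let $w$ be a Jacobi field with $\dot\ell(w)=0$. The relations of Lemma \ref{lm:Euler} are then homogeneous, so we may omit the factor $Z(1)$. Let $\Omega_0$ be the interior of $\Gamma_1$. For $1\leq\alpha\leq m$, let $\Omega_\alpha$ be the region between $\Gamma_\alpha$ and $\Gamma_{\alpha+1}$, where $\Gamma_{m+1}:=\partial\Omega$. Define
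\[
k_0:=0,\qquad k_\alpha:=k_{\alpha-1}+2\sigma_\alpha\dot c_\alpha,\qquad\beta_\alpha:=\tfrac12(k_{\alpha-1}+k_\alpha),\qquad K:=\max_\alpha|k_\alpha|,
\]
and set $\varphi:=(-1)^\alpha\dot H+k_\alpha$ in $\Omega_\alpha$.

By \eqref{Trans}, $\varphi$ is continuous, and on $\Gamma_\alpha$ we have
\[
\eta=\frac{\beta_\alpha-\varphi}{|\nabla V|},\qquad\partial_\nu\varphi_+-\partial_\nu\varphi_-=2\sigma_\alpha c_\alpha\eta.
\]
Hence $\psi:=\varphi-k_mh_0$ lies in $H_0^1(\Omega)$ and solves
\[
-\Delta\psi+\psi=\sum_{\alpha=1}^m\big(k_\alpha1_{\Omega_\alpha}-2\sigma_\alpha c_\alpha\eta\,\mathcal H^1|_{\Gamma_\alpha}\big).
\]
The curves are graphs over $\partial\Omega$ at distance $O(\tau)$, with bounded slope. So $\|\psi\|_{L^2(\Gamma_\alpha)}\leq C\tau^{1/2}\|\psi\|_{H^1}$. Testing the equation with $\psi$ and using $|\eta|\leq C(K+|\psi|)$, we obtain, for small $\tau$,
\begin{equation}\label{Small}
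\|\psi\|_{H^1}\leq CK\tau^{1/2}.
\end{equation}

Write $o(K)$ for quantities bounded by $K$ times a function of $\tau$ tending to zero. Let $q:=\int_{\partial\Omega}(\partial_\nu h_0)^{-1}>0$ and $f_\alpha:=\int_{\Gamma_\alpha}\partial_\nu\dot H$. Since $c_\alpha\to1$, \eqref{Flux} and \eqref{Small} give
\[
f_\alpha=-q(\beta_\alpha-k_m)+o(K)\quad(1\leq\alpha\leq m),\qquad f_{m+1}=0.
\]
On the other hand, the divergence theorem gives
\[
f_1=\int_{\Omega_0}\dot H=k_mI+o(K),\qquad f_{\alpha+1}-f_\alpha=\int_{\Omega_\alpha}\dot H=o(K)\quad(1\leq\alpha\leq m).
\]
We deduce in turn that all $f_\alpha$, then $k_m$, and then all $\beta_\alpha$ are $o(K)$. As $k_\alpha=2\beta_\alpha-k_{\alpha-1}$, this yields $K=o(K)$. For small $\tau$ we conclude that $K=0$, and so $\dot H=0$ by \eqref{Small}. By Lemma \ref{lm:Euler}, $w$ is a shift. The last assertion follows from Theorem \ref{tm:Recovery}. \qed

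\subsection{Proof of Theorem \ref{tm:Generic}}
We use transversality with respect to the domain, in the manner of \cite{ST79}. For an embedding $z\in C^{2,1/2}(\T;\Omega)$, a mass $M\neq0$ and $\vartheta\in\R$, set
\[
\mathcal F(z,M,\vartheta):=\{\nabla H\}\circ z+\vartheta z'\in C^{1,1/2}(\T;\R^2).
\]
This map is smooth, since layer potentials depend smoothly on the curve in Schauder spaces \cite{DL10}. The domain enters only through $h_0$ and the smooth part of $G$.

At a zero we have $\vartheta=0$, because $\{\nabla H\}\circ z\cdot z'=(H\circ z)'$ has mean zero. Moreover, $z$ is smooth. Indeed, let $V:=H-c_1$ inside $\Gamma$ and $V:=c_1-H$ outside. Near $\Gamma$, this function lies in $W^{2,\infty}$, has non-vanishing gradient, and solves $\Delta V=V\pm c_1\sgn V$. So Lemma \ref{lm:Hodograph} applies.

At a zero, the derivative of $\mathcal F$ is Fredholm, and $\partial_M\mathcal F=-M^{-1}\nabla h_0\circ z$. Its cokernel thus consists of the Jacobi fields with $\dot\ell(w)=0$ that are orthogonal to $z'$. Hence the derivative is onto exactly when the sheet is non-degenerate.

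For $k\in\mathbb{N}$, consider the zeros satisfying
\begin{equation}\label{Compact}
\|z\|_{C^{2,1}}\leq k,\quad|z(s)-z(r)|\geq\frac{|s-r|}k,\quad\dist(\Gamma,\R^2\setminus\Omega)\geq\frac1k,\quad\frac1k\leq|M|\leq k.
\end{equation}
These bounds give compactness in $C^{2,1/2}\times\R$, and surjectivity is an open condition. So the set $\mathcal B_k\subset\mathcal D$ of domains having a degenerate zero that satisfies \eqref{Compact} is closed. It remains to show that its complement is dense. For this it is enough to approximate a domain $\Omega$ whose boundary is not real-analytic.

Fix a zero for such an $\Omega$, and displace the domain along a smooth vector field $X$. The derivative $H'$ of $H$ solves $\Delta H'=H'$, with $H'=-(X\cdot\nu)\partial_\nu H$ on $\partial\Omega$. The corresponding derivative of $\mathcal F$ is $\nabla H'\circ z$. For $w$ in the cokernel, Green's formula gives
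\[
M\int_\T\nabla H'(z)\cdot w\dd s=\int_{\partial\Omega}(X\cdot\nu)\,\partial_\nu H\,\partial_\nu\dot H.
\]
Suppose that this vanishes for all $X$. We claim that $w=0$.

First, $\partial_\nu H$ does not vanish identically on $\partial\Omega$. Otherwise $v:=H-1$ would solve $\Delta v=v+1$ near $\partial\Omega$ with zero Cauchy data. A smooth boundary carrying such a solution is real-analytic, by the theorem of Kinderlehrer and Nirenberg \cite{KN77}.

So $\dot H$ has zero Cauchy data on an arc of $\partial\Omega$. By unique continuation, it vanishes outside $\Gamma$. Now \eqref{Trans} and \eqref{Flux} give
\[
\eta=\frac{\dot c_1}{\partial_\nu H_+},\qquad c_1\int_\Gamma\eta=0.
\]
Here $c_1\neq0$, since otherwise $H$ would vanish inside $\Gamma$, and so would the density. As $\partial_\nu H_+$ has a fixed sign, we obtain $\dot c_1=0$ and $\eta=0$. Then $\dot H_-=0$ on $\Gamma$, so $\dot H=0$ everywhere. By Lemma \ref{lm:Euler}, $w$ is a shift. Being orthogonal to $z'$, it vanishes.

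By compactness, there are therefore fields $X_1,\dots,X_J$ with the following property. For the domains $\Omega_\lambda:=(\mathrm{id}+\sum_j\lambda_jX_j)(\Omega)$ with $|\lambda|$ small, the derivative of $\mathcal F$ with respect to $(z,M,\vartheta,\lambda)$ is onto at every zero satisfying \eqref{Compact}. These zeros lie in finitely many charts of a finite-dimensional manifold of zeros. By Sard's theorem, almost every small $\lambda$ is a regular value of the projection of this manifold to $\R^J$. For such $\lambda$ we have $\Omega_\lambda\notin\mathcal B_k$.

The complement of $\bigcup_k\mathcal B_k$ is thus residual. Theorem \ref{tm:Recovery} completes the proof. \qed

\appendix

\section{Auxiliary Results}

\subsection{The Energy without Magnetic Field}\label{s:NoField}
Let $U$ be a smooth, bounded, simply connected domain, and put
\[
E_\eps(u;U):=\int_U\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\dd x.
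\]
With $G_0$ the Dirichlet Green function of $-\Delta$ on $U$, set $R_0(x):=\lim_{y\to x}\big(G_0(x,y)+\frac1{2\pi}\log|x-y|\big)$ and
\[
W_0(\ba):=2\pi^2\Big(\sum_{i\neq j}d_id_jG_0(a_i,a_j)+\sum_iR_0(a_i)\Big).
\]
We recall the following results. Part (i) is in \cite{JSo02}, and parts (ii) and (iii) are in \cite{AP14,JSp08}. The universal constant $\gamma_0$ is the core energy of \cite{BBH94}.

\begin{proposition}\label{pp:Known}
\textup{(i)} Let $\eps\to0$ and $E_\eps(u_\eps;U)\leq C|\log\eps|$. Along a subsequence, $\det\nabla u_\eps\to\pi\ba$ in the dual norm of the $C^{0,\gamma}$ functions vanishing on $\partial U$, for each $\gamma\in(0,1]$. Here $\ba=\sum_id_i\delta_{a_i}$ with $d_i\in\mathbb{Z}$, and $\pi\sum_i|d_i|\leq\liminf E_\eps(u_\eps;U)/|\log\eps|$.

\textup{(ii)} If $\ba$ consists of $n$ distinct points with $d_i=\pm1$, then
\[
\liminf\big(E_\eps(u_\eps;U)-\pi n|\log\eps|\big)\geq n\gamma_0+W_0(\ba).
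\]

\textup{(iii)} For such $\ba$, let $u_\eps^{\ba}$ be the canonical harmonic map with Neumann boundary conditions, multiplied by the optimal radial core profile at each $a_i$. Then $\det\nabla u_\eps^{\ba}\to\pi\ba$ as in \textup{(i)}, and $E_\eps(u_\eps^{\ba};U)-\pi n|\log\eps|\to n\gamma_0+W_0(\ba)$. Both limits are locally uniform in $\ba$.
\end{proposition}

The canonical harmonic map is determined up to a constant phase. On a ball of configurations, the phase can be chosen so that $\ba\mapsto u_\eps^{\ba}\in H^1$ is continuous.

\subsection{Regularity of Level Curves}
The following is a standard application of the partial hodograph transform \cite{KN77}.

\begin{lemma}\label{lm:Hodograph}
Let $g$ be bounded and Borel. Let $V\in C^1$ solve $\Delta V=g(V)$ in an open subset of $\R^2$, with $\nabla V\neq0$. Then the level curves of $V$ are smooth, and $\nabla V$ is smooth along each of them.
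\end{lemma}

\begin{proof}
We have $V\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Suppose that $\partial_2V\neq0$, and write $x_2=\psi(y)$ with $y=(x_1,V(x))$. Then $\psi\in W^{2,p}_{\rm loc}$ solves the elliptic equation
\[
\psi_2^2\psi_{11}-2\psi_1\psi_2\psi_{12}+(1+\psi_1^2)\psi_{22}=-g(y_2)\psi_2^3,
\]
which is invariant under translations in $y_1$. Difference quotients and $W^{2,p}$ estimates give $\partial_1^k\psi\in W^{2,p}_{\rm loc}$ for all $k$ and $p$. So $\psi$ and $\nabla\psi$ are smooth in $y_1$.
\end{proof}

\end{document}
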